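\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{pb}[thm]{Problem}
\newtheorem{assmp}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb R}
\newcommand{\Disc}{\mathbb D}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\mult}{\operatorname{mult}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Black box coupling in time]{Heterogeneous coupling of black-box time integrators: stability, approximation and a sharp order barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider evolution problems whose subproblems are advanced by independent, possibly nonlinear, black-box solvers. We assume only that the solvers are incrementally passive and that the interface equation of a single step is uniformly well posed. We show that a fixed number of solver calls per step then suffices for unconditional stability and for any prescribed order of accuracy, even if the solvers dissipate no energy. The scheme runs the solvers $L$ steps ahead before accepting a step, and its coupling error has order $2L$. We prove that no linear coupling scheme with this horizon has a higher order uniformly over passive solvers. For linear solvers with a symmetric Schur complement of preconditioned condition number $\kappa$, the cost is $O(\sqrt\kappa)$ calls per step, and no deterministic algorithm can improve on this. Applications to domain decomposition for wave and diffusion equations are given.
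\end{abstract}
\maketitle

\section{Introduction}

Large multiphysics simulations are often assembled from existing codes, each of which handles one part of the system and sees the others only through interface data \cite{Keyes,Gomes,Ruth}. For stationary linear problems, Bertoluzza and Burman \cite{BB} have given an abstract theory of this practice. They eliminate the local unknowns as in the FETI method, find conditions on the black-box solvers under which the remaining equation for the multiplier is stable and accurate, and precondition that equation. Many of the codes that one wants to couple are, however, time integrators. The interface equation then reappears at every step \cite{FCR}, and one must decide how accurately to solve it.

There are two usual choices. Strong coupling iterates until the interface residual is below a power of the time step $\tau$. This retains the accuracy of the monolithic scheme, but the resulting bound on the number of calls per step grows like $\log(1/\tau)$, even with an optimal preconditioner. Loose coupling fixes the number of calls and obtains accuracy by extrapolation. The residual then acts as a source of energy, and the scheme may be unstable for every $\tau$ \cite{KS,CGN}.

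Much work has gone into reconciling fixed cost, unconditional stability and accuracy. For particular equations, Robin--Robin splittings are unconditionally stable \cite{BDFG}. Guo and Richter \cite{GR} have recently obtained optimal first order convergence for fluid--structure interaction, and a second order correction for parabolic problems is analyzed in \cite{BDFGL}. An unconditionally stable second order scheme for the Stokes--Biot system is given in \cite{HWYZZ}, with the error analysis left open. For general solvers less is known. The high order schemes of \cite{HPZ} are shown to be stable on a linear model problem. For passive subsystems, \cite{WTNT} proves an energy inequality for a single step with finitely many iterations, and convergence as their number tends to infinity. It is noted in \cite{NDBJ} that a fixed number of iterations cannot in general be relied on for higher order accuracy.

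The aim of this paper is to settle the question for passive black boxes. Our assumptions are that the solvers satisfy an incremental energy inequality, and that the interface equation of one step is uniformly well posed, which is what the stationary theory provides. The solvers may be nonlinear, time dependent and exactly conservative. For every $L\ge1$ we construct a scheme with a fixed number of calls per step whose distance to the monolithic solution $(x^*,\lambda^*)$ satisfies, for exact starting values,
\[
\|x_N-x_N^*\|\le C\sum_{n\le N+L}\|(D^{2L+1}\lambda^*)_n\|
\]
(Theorem \ref{thm:main}). Here $D$ is the backward difference and $C$ is independent of $N$, $\tau$ and the local discretizations. The right hand side is $O(\tau^{2L})$ when the multiplier $\lambda^*$ is smooth in time, and no other regularity is needed. The same theorem gives unconditional stability.

Before it accepts a step, the scheme makes a trial run over the next $L$ steps. We show that this is necessary. A linear coupling scheme with horizon $L$ has uniform order at most $2L$, however many iterations it performs and however many trajectories it carries (Theorem \ref{thm:barrier}). In particular, a fixed amount of extrapolation, relaxation and defect correction cannot replace the trial run. We also show that, for linear solvers with a symmetric Schur complement, our cost of $O(\sqrt\kappa)$ calls per step is optimal among all deterministic algorithms (Theorem \ref{thm:calls}). Thus $c\sqrt\kappa$ calls per step do not suffice for convergence, while $C_L\sqrt\kappa$ calls give order $2L$. Unlike the Robin splittings above, our scheme needs several calls per step and solvers that can be restarted from a checkpoint. We make no attempt to optimize the constants.

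Several ingredients have precedents. Burman and Fern\'andez \cite{BF} stabilize explicit coupling by penalizing the first time difference of the interface stress. We use a difference of order $2L+1$, which is dissipative only if it involves future values, and we obtain those values on a receding horizon, as in predictive control \cite{MRRS}. Feeding the residual back into later steps is known as balance correction in co-simulation, where by itself it does not give stability \cite{Mos}, and as noise shaping in quantization \cite{DD}. Incomplete iteration from extrapolated guesses is classical for parabolic and hyperbolic Galerkin methods \cite{DDE,BDS}. The barrier is in the tradition of \cite{Dahl,WHN,Ise} and, like those results, rests on the location of the zeros of an analytic function. The bound on the number of calls uses the resisting oracle of \cite{NY}.

\section{Problem setting}

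Let $\Lambda$ be a real Hilbert space of multipliers, which may already be discretized. The state of subproblem $k$ lies in a vector space $X_k$ with an energy seminorm. At step $n$ its solver receives a state $x^k$ and a multiplier $\lambda$. It returns a new state $F_n^k(x^k,\lambda)$ and a contribution $G_n^k(x^k,\lambda)\in\Lambda'$ to the residual of the coupling condition. We set
\[
X=\prod_kX_k,\qquad \|x\|^2=\sum_k\|x^k\|^2,\qquad F_n=(F_n^k)_k,\qquad G_n=\sum_kG_n^k .
\]
A \emph{call} is one evaluation of $(F_n,G_n)$, that is, one parallel run of the local solvers over one step. The coupling algorithm sees the residuals. It can store states and pass them back to the solvers, but it cannot inspect or modify them. The monolithic scheme reads as follows.

\begin{pb}\label{pb:mono}
Given $x_0\in X$, find $x_n\in X$ and $\lambda_n\in\Lambda$, $n\ge1$, such that
\[
G_n(x_{n-1},\lambda_n)=0,\qquad x_n=F_n(x_{n-1},\lambda_n).
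\]
\end{pb}

We make two assumptions. The first says that the difference of two trajectories can gain energy only through the interface. It holds as soon as it holds for each subproblem.

\begin{assmp}\label{ass:passive}
For all $n$, all $x,\tilde x\in X$ and all $\lambda,\tilde\lambda\in\Lambda$,
\[
\|F_n(x,\lambda)-F_n(\tilde x,\tilde\lambda)\|^2\le\|x-\tilde x\|^2+2\langle G_n(x,\lambda)-G_n(\tilde x,\tilde\lambda),\lambda-\tilde\lambda\rangle .
\]
\end{assmp}

\begin{assmp}\label{ass:wp}
There is $\beta\ge1$ such that, for all $n$ and $x$, the map $G_n(x,\cdot):\Lambda\to\Lambda'$ is onto and
\[
\|\lambda-\tilde\lambda\|\le\|G_n(x,\lambda)-G_n(x,\tilde\lambda)\|\le\beta\|\lambda-\tilde\lambda\|.
\]
\end{assmp}

The lower constant is normalized to one by scaling the norm of $\Lambda$. For linear solvers, Assumption \ref{ass:wp} follows from continuity and coercivity of the Schur complement, the properties studied in \cite[Section 3]{BB}. Both assumptions are in force until the end of Section \ref{sec:scheme}. We let $J:\Lambda\to\Lambda'$ be the Riesz map, and in the proofs we use it to identify the two spaces.

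\begin{rem}
Solvers with exponential growth are also covered. Suppose that $\|x-\tilde x\|^2$ is multiplied by $e^{2\omega\tau}$ in Assumption \ref{ass:passive}. Multiplying the state, multiplier and residual of step $n$ by $e^{-\omega n\tau}$ removes this factor and leaves $\beta$ unchanged.
\end{rem}

No separate continuity assumption on the state is needed, as the following lemma shows.

\begin{lem}\label{lem:lip}
For all $n$, $x$, $\tilde x$, $\lambda$, $\tilde\lambda$,
\begin{align}
\|G_n(x,\lambda)-G_n(\tilde x,\lambda)\|&\le\sqrt{2\beta}\,\|x-\tilde x\|,\label{lipG}\\
\|F_n(x,\lambda)-F_n(\tilde x,\tilde\lambda)\|&\le\|x-\tilde x\|+\sqrt{2\beta}\,\|\lambda-\tilde\lambda\|,\label{lipF}\\
\|\lambda-\tilde\lambda\|&\le\|G_n(x,\lambda)-G_n(\tilde x,\tilde\lambda)\|+\sqrt{2\beta}\,\|x-\tilde x\|.\label{lipL}
\end{align}
\end{lem}

\begin{proof}
Let $r=G_n(x,\lambda)-G_n(\tilde x,\lambda)$. Apply Assumption \ref{ass:passive} to $(x,\lambda-r/(2\beta))$ and $(\tilde x,\lambda)$. With the upper bound in Assumption \ref{ass:wp} we get
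\[
0\le\|x-\tilde x\|^2-\frac{\|r\|^2}{\beta}+\frac{\|r\|^2}{2\beta},
\]
which is \eqref{lipG}. Write $a=\|x-\tilde x\|$ and $b=\|\lambda-\tilde\lambda\|$. The right hand side in Assumption \ref{ass:passive} is then at most $a^2+2b(\beta b+\sqrt{2\beta}\,a)=(a+\sqrt{2\beta}\,b)^2$, which gives \eqref{lipF}. Finally \eqref{lipL} follows from \eqref{lipG} and the lower bound in Assumption \ref{ass:wp}.
\end{proof}

We will only solve interface equations up to a fixed error reduction $\gamma\in(0,1/2]$. Given $x$, a target $t\in\Lambda'$ and a guess $\lambda^0$, an \emph{incomplete solve} returns any $\lambda=\Sol_n(x,t,\lambda^0)$ such that
\begin{equation}\label{sol}
\|\lambda-\lambda^\sharp\|\le\gamma\|\lambda^0-\lambda^\sharp\|,\qquad\text{where } G_n(x,\lambda^\sharp)=t .
\end{equation}
We speak of the \emph{symmetric case} if $G_n(x,\lambda)=S\lambda+G_n(x,0)$ with a fixed symmetric, bounded and coercive Schur complement $S$. In that case we use the norm $\|\lambda\|_S=\langle S\lambda,\lambda\rangle^{1/2}$ on $\Lambda$, so that $\beta=1$ and $J=S$. We then let $\kappa$ be the condition number of $S$ relative to the available preconditioner.

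\begin{lem}\label{lem:cost}
An incomplete solve can be carried out with $O(\beta^2\log(1/\gamma))$ calls and applications of $J^{-1}$. In the symmetric case it can be carried out with $O(\sqrt\kappa\log(1/\gamma))$ calls and applications of the preconditioner.
\end{lem}

\begin{proof}
The second claim is the usual energy norm estimate for preconditioned conjugate gradients. For the first we use the extragradient method \cite{Kor}. The map $\Phi=G_n(x,\cdot)-t$ is monotone by Assumption \ref{ass:passive}. With $\vartheta=1/(2\beta)$, let $\lambda'=\lambda-\vartheta\Phi(\lambda)$ and $\lambda^+=\lambda-\vartheta\Phi(\lambda')$. Since $\langle\Phi(\lambda'),\lambda'-\lambda^\sharp\rangle\ge0$,
\begin{align*}
\|\lambda^+-\lambda^\sharp\|^2&\le\|\lambda-\lambda^\sharp\|^2+\vartheta^2\|\Phi(\lambda')-\Phi(\lambda)\|^2-\vartheta^2\|\Phi(\lambda)\|^2\\
&\le\Big(1-\frac3{16\beta^2}\Big)\|\lambda-\lambda^\sharp\|^2 .\qedhere
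\end{align*}
\end{proof}

\section{The partitioned scheme}\label{sec:scheme}

Fix a horizon $L\ge1$ and set $p=2L+1$. For a sequence $v$ we write
\[
(Dv)_n=v_n-v_{n-1},\qquad (D^*v)_n=v_n-v_{n+1},\qquad H=(D^*)^L .
\]
Thus $(Hv)_n$ involves $v_n,\dots,v_{n+L}$, and
\begin{equation}\label{shift}
(D^{L+1}Hv)_n=(-1)^L(D^pv)_{n+L}.
\end{equation}
The idea is to replace the coupling condition $g=0$, where $g$ is the sequence of residuals, by
\begin{equation}\label{ideal}
g=D^{L+1}\chi,\qquad \chi=-\gamma JH\lambda .
\end{equation}
By \eqref{shift} this perturbation is of high order. Summation by parts shows that it dissipates the energy $\gamma\sum_n\|(D^*H\lambda)_n\|^2$, up to boundary terms. We will satisfy the first equation in \eqref{ideal} exactly, by carrying every iteration error over to the following steps. The second involves future multipliers, and we will satisfy it approximately by means of a trial run. All errors then enter through $\chi$, where the dissipation is strong enough to absorb them.

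Let $\pi^n=(\pi^n_j)_j$ be the polynomial in $j$ of degree at most $2L$ that agrees with $\lambda_j$ for $n-p\le j\le n-1$.

\begin{pb}\label{pb:scheme}
Given $x_0$ and starting values $\lambda_{-2L},\dots,\lambda_0$, set $\chi_j=-\gamma J(H\pi^1)_j$ for $-L\le j\le0$. For $n\ge1$ compute $x_n$, $\lambda_n$, $g_n$ and $\chi_n$ as follows.
\begin{enumerate}[\rm(a)]
\item Starting from $y_{n-1}=x_{n-1}$, make the trial run
\[
\mu_j=\Sol_j(y_{j-1},0,\pi^n_j),\qquad y_j=F_j(y_{j-1},\mu_j),\qquad j=n,\dots,n+L .
\]
\item Form the carry $r_n$ and the target $t_n$,
\[
r_n=\sum_{i=1}^{L+1}(-1)^i\binom{L+1}{i}\chi_{n-i},\qquad t_n=r_n-\gamma J(H\mu)_n .
\]
\item Return to $x_{n-1}$ and set $\lambda_n=\Sol_n(x_{n-1},t_n,\mu_n)$. Then set
\[
x_n=F_n(x_{n-1},\lambda_n),\qquad g_n=G_n(x_{n-1},\lambda_n),\qquad\chi_n=g_n-r_n .
\]
\end{enumerate}
\end{pb}

The trial quantities $y_j$ and $\mu_j$ are discarded at the end of the step. By construction, $g_n=(D^{L+1}\chi)_n$ for all $n\ge1$.

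\subsection{Stability and error estimate}

Fix $N\ge1$. For the analysis we stop the scheme after step $N$, and define $x_n$ and $\lambda_n$ for $N<n\le N+L$ by Problem \ref{pb:mono}, so that $g_n=0$ for these $n$. Nothing with index at most $N$ is affected. We set
\[
w_n=(D^p\lambda)_n,\qquad W^2=\sum_{n=1}^{N+L}\|w_n\|^2,\qquad \varepsilon_n=\chi_n+\gamma J(H\lambda)_n\quad(-L\le n\le N).
\]
The following lemma says that, after the start, the defect $\varepsilon$ in \eqref{ideal} is of second order in $\gamma$.\footnote{In this section $a\lesssim b$ means $a\le C\beta^Cb$, with $C$ depending only on $L$. The phrase ``for $\gamma$ small'' means for $\gamma\le\gamma_0$, where $\gamma_0$ depends only on $L$ and $\beta$ and satisfies $1/\gamma_0\lesssim1$.}

\begin{lem}\label{lem:defect}
For $\gamma$ small we have
\[
\Big(\sum_{n=1}^N\|g_n\|^2\Big)^{1/2}\lesssim\gamma W,\qquad
\Big(\sum_{n=1}^N\|\varepsilon_n\|^2\Big)^{1/2}\lesssim\gamma^2W,\qquad
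\max_{-L\le n\le0}\|\varepsilon_n\|\lesssim\gamma\sum_{j=1}^L\|w_j\| .
\]
\end{lem}

\begin{proof}
Let $1\le n\le N$. The sequence $\lambda-\pi^n$ vanishes at the $p$ indices preceding $n$, and its $p$-th difference is $w$. Hence
\begin{equation}\label{extrap}
\|\lambda_j-\pi^n_j\|\lesssim\sum_{i=n}^j\|w_i\|,\qquad n\le j\le n+L .
\end{equation}
Since $\varepsilon_j=\gamma(H(\lambda-\pi^1))_j$ for $j\le0$, this proves the third bound.

We next compare the trial run of step $n$ with the accepted trajectory. Set
\[
A_n=\sum_{j=n}^{n+L}\big(\gamma\|w_j\|+\|g_j\|\big),
\]
and let $\mu_j^\sharp$ solve $G_j(y_{j-1},\mu_j^\sharp)=0$. By \eqref{lipL},
\[
\|\mu_j^\sharp-\lambda_j\|\le\|g_j\|+\sqrt{2\beta}\,\|y_{j-1}-x_{j-1}\|.
\]
Then \eqref{sol} and \eqref{extrap} give
\[
\|\mu_j-\lambda_j\|\le(1+\gamma)\|\mu_j^\sharp-\lambda_j\|+\gamma\|\pi_j^n-\lambda_j\|\lesssim A_n+\|y_{j-1}-x_{j-1}\| .
\]
By \eqref{lipF} the same bound holds for $\|y_j-x_j\|$. As $y_{n-1}=x_{n-1}$, induction over the $L+1$ trial steps yields
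\begin{equation}\label{trial}
\|\mu_j-\lambda_j\|\lesssim A_n,\qquad n\le j\le n+L .
\end{equation}

Now let $\lambda^\sharp$ solve $G_n(x_{n-1},\lambda^\sharp)=t_n$. From \eqref{sol} and $\gamma\le1/2$ we get $\|\lambda_n-\lambda^\sharp\|\le2\gamma\|\mu_n-\lambda_n\|$. Therefore $\|g_n-t_n\|\le2\beta\gamma\|\mu_n-\lambda_n\|$. Since
\[
\varepsilon_n=\gamma(H(\lambda-\mu))_n+g_n-t_n,
\]
the bound \eqref{trial} gives $\|\varepsilon_n\|\lesssim\gamma A_n$. With $\Gamma^2=\sum_{n=1}^N\|g_n\|^2$, it follows that
\begin{equation}\label{epsG}
\Big(\sum_{n=1}^N\|\varepsilon_n\|^2\Big)^{1/2}\lesssim\gamma^2W+\gamma\Gamma .
\end{equation}
On the other hand \eqref{shift} gives $g_n=(D^{L+1}\varepsilon)_n-\gamma(-1)^Lw_{n+L}$ for $1\le n\le N$. Together with \eqref{epsG} and the third bound, this implies $\Gamma\lesssim\gamma W+\gamma\Gamma$. For $\gamma$ small we conclude that $\Gamma\lesssim\gamma W$, and \eqref{epsG} gives the second bound.
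\end{proof}

We compare the scheme with arbitrary sequences $(x_n^*)_{n\ge0}$ in $X$ and $(\lambda_n^*)_{n\ge-2L}$ in $\Lambda$. Their local error in Problem \ref{pb:mono} is
\[
\eta_n=\|x_n^*-F_n(x_{n-1}^*,\lambda_n^*)\|+\|G_n(x_{n-1}^*,\lambda_n^*)\| ,
\]
and we set
\[
E_N=\|x_0-x_0^*\|+\max_{-2L\le j\le0}\|\lambda_j-\lambda_j^*\|+\sum_{n=1}^{N+L}\Big(\eta_n+\|(D^{2L+1}\lambda^*)_n\|\Big).
\]
We have the following theorem.

\begin{thm}\label{thm:main}
Let Assumptions \ref{ass:passive} and \ref{ass:wp} hold. There is $\gamma_0>0$, depending only on $L$ and $\beta$ and satisfying $1/\gamma_0\lesssim1$, such that for $\gamma\le\gamma_0$ the solution of Problem \ref{pb:scheme} satisfies
\[
\|x_N-x_N^*\|+\|\lambda_N-\lambda_N^*\|+\Big(\sum_{n=1}^N\|g_n\|^2\Big)^{1/2}\lesssim E_N
\]
for all $N\ge1$ and all sequences $x^*$, $\lambda^*$.
\end{thm}

\begin{proof}
We use the continuation beyond step $N$ introduced above. Set $e=\lambda-\lambda^*$, $u=He$ and $a_n=\|x_n-x_n^*\|$. We also set
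\[
Z_N=\max_{0\le n\le N}a_n,\quad R=Z_N+E_N,\quad \bar e=\max_{-2L\le n\le N+L}\|e_n\|,\quad h^2=\sum_{n=1}^{N-1}\|(D^*u)_n\|^2 .
\]

We start by bounding $\bar e$ and $W$. For $1\le n\le N+L$, \eqref{lipL} and \eqref{lipF} give
\begin{equation}\label{ea}
\|e_n\|\le\|g_n\|+\eta_n+\sqrt{2\beta}\,a_{n-1},\qquad a_n\le a_{n-1}+\sqrt{2\beta}\,\|e_n\|+\eta_n .
\end{equation}
We use the second inequality only for the $L$ indices $n>N$. With Lemma \ref{lem:defect} we obtain $\bar e\lesssim R+\gamma W$. Next, $(D^pe)_n$ is a fixed linear combination of the $(D^*u)_j$ with $n-p\le j\le n-L-1$. For $n\le N+L$ these indices do not exceed $N-1$, and the terms with $j\le0$ are $\lesssim\bar e$. Hence $W\lesssim h+\bar e+E_N$. For $\gamma$ small the two bounds combine to
\begin{equation}\label{We}
W\lesssim R+h,\qquad \bar e\lesssim R+\gamma h .
\end{equation}

We now write the energy balance. Let $a_n'=\|x_n-F_n(x_{n-1}^*,\lambda_n^*)\|$. From $a_n\le a_n'+\eta_n$ we get $a_n^2\le(a_n')^2+2a_n\eta_n$. Assumption \ref{ass:passive} gives
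\[
(a_n')^2\le a_{n-1}^2+2\langle g_n,e_n\rangle+2\eta_n\|e_n\|.
\]
Summing over $n$,
\begin{equation}\label{energy}
a_N^2\le a_0^2+2\sum_{n=1}^N\langle g_n,e_n\rangle+2(Z_N+\bar e)\sum_{n=1}^N\eta_n .
\end{equation}

It remains to estimate the work of the residual. For $-L\le n\le N$ let
\[
\varphi_n=\chi_n+\gamma(H\lambda^*)_n=-\gamma u_n+\varepsilon_n .
\]
By Lemma \ref{lem:defect}, $\|\varepsilon_n\|\lesssim\gamma^2W$ for $n\ge1$ and $\|\varepsilon_n\|\lesssim\gamma(\bar e+E_N)$ for $n\le0$. Thus \eqref{We} gives
\begin{equation}\label{phimax}
\max_n\|\varphi_n\|\lesssim\gamma(R+\gamma h).
\end{equation}
By \eqref{shift} we have
\[
g_n=(D^{L+1}\varphi)_n-\gamma(-1)^L(D^p\lambda^*)_{n+L},\qquad 1\le n\le N.
\]
The last term contributes at most $\gamma\bar eE_N$ to $\sum_n\langle g_n,e_n\rangle$. In $\sum_{n=1}^N\langle(D^{L+1}\varphi)_n,e_n\rangle$, the vector paired with $\varphi_j$ is $(D^*u)_j$ if $1\le j\le N-L-1$. For each of the at most $2L+2$ other indices $j$, its norm is $\lesssim\bar e$. By \eqref{We} and \eqref{phimax} we therefore have, with $C\lesssim1$,
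\begin{equation}\label{sbp}
\sum_{n=1}^N\langle g_n,e_n\rangle\le\sum_{j=1}^{N-1}\langle\varphi_j,(D^*u)_j\rangle+C\gamma(R+\gamma h)^2 .
\end{equation}
We insert $\varphi=-\gamma u+\varepsilon$ and use
\begin{gather*}
2\sum_{j=1}^{N-1}\langle u_j,(D^*u)_j\rangle=h^2+\|u_1\|^2-\|u_N\|^2,\qquad \|u_N\|\lesssim\bar e,\\
\sum_{j=1}^{N-1}|\langle\varepsilon_j,(D^*u)_j\rangle|\lesssim\gamma^2Wh .
\end{gather*}
Then \eqref{energy}, \eqref{sbp} and \eqref{We} yield
\begin{align*}
a_N^2+\gamma h^2&\lesssim\gamma(R+\gamma h)^2+\gamma^2(R+h)h+(R+\gamma h)E_N\\
&\lesssim\gamma^2h^2+\gamma R^2+RE_N .
\end{align*}
For $\gamma$ small the term $\gamma^2h^2$ is absorbed, and we are left with
\begin{equation}\label{final}
a_N^2+\gamma h^2\lesssim\gamma Z_N^2+Z_NE_N+E_N^2 .
\end{equation}

This holds for every $N$. The quantities $a_N$, $Z_N$ and $E_N$ do not involve the continuation, and the last two are nondecreasing in $N$. Since also $a_0\le E_N$, we get $Z_N^2\lesssim\gamma Z_N^2+Z_NE_N+E_N^2$. Hence $Z_N\lesssim E_N$ for $\gamma$ small. Now \eqref{final} gives $\gamma h\lesssim E_N$. The bounds on $e_N$ and $g$ follow from \eqref{We} and Lemma \ref{lem:defect}.
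\end{proof}

Choosing for $(x^*,\lambda^*)$ first zero and then the monolithic solution, we obtain the following corollary.

\begin{cor}\label{cor:main}
For $\gamma\le\gamma_0$ the scheme is unconditionally stable:
\[
\|x_N\|+\|\lambda_N\|\lesssim\|x_0\|+\max_{j\le0}\|\lambda_j\|+\sum_{n=1}^{N+L}\big(\|F_n(0,0)\|+\|G_n(0,0)\|\big).
\]
Moreover, let $(x^*,\lambda^*)$ solve Problem \ref{pb:mono}, with $\|(D^p\lambda^*)_n\|\le C_*\tau^p$ for all $n\ge1$. If the scheme is started from $x_0^*$ and $\lambda^*_{-2L},\dots,\lambda^*_0$, then
\[
\|x_N-x_N^*\|+\|\lambda_N-\lambda_N^*\|\lesssim C_*T\tau^{2L}\qquad\text{for } N\tau\le T .
\]
\end{cor}

\subsection{The solution recipe}

The user supplies solvers with a checkpoint facility and any iteration satisfying \eqref{sol} with $\gamma=\gamma_0$. The coupling code stores $2L+1$ multipliers and $L+1$ values of $\chi$. A step consists of $L+2$ incomplete solves, at most $L+2$ further calls and one application of $J$. For second order this means three incomplete solves. By Lemma \ref{lem:cost} the number of calls per step is at most
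\[
C_L\,\beta^2\log(2\beta)\quad\text{in general},\qquad C_L\sqrt\kappa\quad\text{in the symmetric case}.
\]
In the symmetric case $J\mu=G_n(x,\mu)-G_n(x,0)$ costs two calls, and neither $\gamma_0$ nor the constant in Theorem \ref{thm:main} depends on $\kappa$.

As for a multistep method, starting values can be produced by solving the first $2L+1$ steps to full accuracy and renumbering. This cost is paid once. For a system that starts smoothly from rest, zero starting values are exact.

\section{Efficiency of the scheme}\label{sec:opt}

We now show that neither the horizon nor the order of magnitude of the cost can be reduced.

\subsection{An order barrier}

We take $\Lambda=\Real$ and consider sequences that vanish for $n$ sufficiently negative. Such a sequence is identified with the series $\sum_nv_n\zeta^n$, so that $D$ is multiplication by $1-\zeta$. Fix $\beta>1$. A \emph{test solver} starts from rest and has the input--output relation
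\begin{equation}\label{test}
g=Y(\zeta)\lambda+f .
\end{equation}
Here $f$ is any sequence, and $Y$ is a real rational function with $Y(0)\in[1,\beta]$ that is analytic with $\Re Y>0$ in the open unit disc $\Disc$. By the discrete positive real lemma \cite{HA}, a minimal realization of $Y$ satisfies Assumption \ref{ass:passive} for a suitable Euclidean norm. Assumption \ref{ass:wp} is immediate, and the monolithic multiplier is $\lambda^*=-f/Y$.

A \emph{linear coupling scheme} starts from rest and repeats a fixed cycle, subject to the following rules.
\begin{enumerate}[(i)]
\item It keeps $m$ copies of the solver. In cycle $n$, copy $i$ is advanced definitively through step $n+o_i$ with an accepted multiplier $\lambda^i_{n+o_i}$. The offsets $o_i\ge0$ are fixed.
\item A cycle consists of a fixed finite list of calls. A call attached to copy $i$ is made at a step $l$ with $-d\le l-n-o_i\le L_i$. Its state has been produced with the accepted multipliers of that copy up to step $l-d-1$, and possibly with trial multipliers afterwards. Here $L_i\ge0$ and $d\ge\max_iL_i$ are fixed.
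\item A call prescribes $\mu+\alpha g$, where $\mu$ is its multiplier, $g$ its residual and $\alpha\ge0$. The scheme stores finitely many numbers. The prescribed values, the new stored numbers and the output $\lambda_n$ of the cycle are linear combinations of the stored numbers and of the multipliers and residuals obtained so far in the cycle. All coefficients are independent of $n$, $Y$ and $f$.
\end{enumerate}
The \emph{horizon} of the scheme is $L=\sum_iL_i$. We say that the scheme has \emph{uniform order} $r\in\mathbb N$ if for every $Y$ there is $C_Y$ such that
\begin{equation}\label{order}
\sup_n|\lambda_n-\lambda_n^*|\le C_Y\sum_n|(D^{r+1}\lambda^*)_n|\qquad\text{for all } f .
\end{equation}

Extrapolation followed by a fixed number of relaxed or Chebyshev iterations has horizon zero. So do balance correction, and defect correction with several copies. Robin--Robin schemes are included through $\alpha>0$, by splitting \eqref{test} into two equal subproblems. Problem \ref{pb:scheme} with Richardson iteration as the incomplete solve is a linear scheme with one copy and horizon $L$. By Theorem \ref{thm:main} it has uniform order $2L$, so the following bound is attained for every $L\ge1$.

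\begin{thm}\label{thm:barrier}
A linear coupling scheme with horizon $L\ge0$ and uniform order $r$ satisfies $r\le2L$.
\end{thm}

\begin{proof}
\emph{Step 1: the transfer function.} For $s\in[1,\beta]$, to be chosen below, call $Y$ \emph{admissible} if
\begin{equation}\label{adm}
Y=s\,\frac{1-\zeta^{d+1}\sigma}{1+\zeta^{d+1}\sigma},\qquad\sigma\text{ real rational},\quad|\sigma|\le1\text{ in }\Disc .
\end{equation}
Such a $Y$ defines a test solver, and $Y-s=O(\zeta^{d+1})$. By (ii), a call attached to copy $i$ at step $l$ returns
\[
g=s\mu+v^i_l,\qquad\text{where } v^i=f+(Y-s)\lambda^i .
\]
Let $V$ and $U$ be the vectors of sequences with $V^i_n=v^i_{n+o_i+L_i}$ and $U^i_n=\lambda^i_{n+o_i}$. By (iii), the scheme is a causal linear recurrence with constant coefficients driven by $V$. Thus
\[
U=C(\zeta)V,\qquad\lambda=c(\zeta)^TV,
\]
where $C$ and $c$ are rational, analytic at $0$ and independent of $\sigma$. The only divisions in the recurrence are by numbers $1+\alpha s$. The Taylor coefficients of $C$ are therefore rational functions of $s$ without poles in $[0,\infty)$.

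With $\mathsf Z=\operatorname{diag}(\zeta^{L_i})$, the definition of $v^i$ reads
\[
\big(\mathsf Z-(Y-s)C\big)V=(\zeta^{-o_i})_i\,f .
\]
Let $\Delta(\zeta,y)=\det(\mathsf Z-(y-s)C(\zeta))$. Since $Y-s=O(\zeta^{d+1})$, we have $\Delta(\zeta,Y(\zeta))=\zeta^L(1+O(\zeta))$. The coefficient of $\zeta^L$ in $\Delta(\zeta,0)=\det(\mathsf Z+sC)$ is a rational function of $s$ that equals $1$ at $s=0$. We fix $s\in[1,\beta]$ where it does not vanish.

Let $k=\max_io_i$. By Cramer's rule there are coprime polynomials $P(\zeta,y)$ and $Q(\zeta,y)$ such that
\[
\lambda=-\zeta^{-k}\,\frac{P(\zeta,Y(\zeta))}{Q(\zeta,Y(\zeta))}\,f
\]
for all admissible $Y$. Moreover $Q$ divides $a^m\Delta$, where $a(\zeta)$ is a common denominator of $C$ and $c$ with $a(0)\ne0$. Hence
\begin{equation}\label{Qfacts}
Q(\cdot,0)\not\equiv0,\qquad Q(\zeta,Y(\zeta))\text{ vanishes at }\zeta=0\text{ to order at most }L .
\end{equation}
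Being coprime, $P$ and $Q$ have finitely many common zeros.

Set $T=yP-\zeta^kQ$, and apply \eqref{order} with $\lambda^*=(1-\zeta)^{-r-1}$. It shows that the Laurent coefficients of
\[
\lambda-\lambda^*=\frac{T(\zeta,Y(\zeta))}{\zeta^kQ(\zeta,Y(\zeta))}\,(1-\zeta)^{-r-1}
\]
are bounded. This function is then analytic for $0<|\zeta|<1$, and it is $O(1/(1-\zeta))$ as $\zeta\uparrow1$. As $Y$ has no zeros in $\Disc$, we obtain for every admissible $Y$
\begin{gather}
Q(\zeta,Y(\zeta))=0,\quad0<|\zeta|<1\quad\Longrightarrow\quad P(\zeta,Y(\zeta))=0,\label{stab}\\
T(\zeta,Y(\zeta))/Q(\zeta,Y(\zeta))=O((1-\zeta)^r)\quad\text{as }\zeta\uparrow1 .\label{acc}
\end{gather}

\emph{Step 2: the unit circle.} Let $Q_1$ be $Q$ with all factors $\zeta-\zeta_0$, $|\zeta_0|=1$, removed. We claim that
\begin{equation}\label{circle}
Q_1(\zeta,y)\ne0\qquad\text{for }|\zeta|=1,\ \Re y>0 .
\end{equation}
Suppose that $(\zeta_0,y_0)$ is such a zero. Since $Q_1(\zeta_0,\cdot)\not\equiv0$, Hurwitz's theorem shows that the root $y_0$ persists when $\zeta_0$ is moved slightly. We may thus assume that $\zeta_0$ is not real. For the same reason there are zeros $(\zeta_1,y_1)$ of $Q_1$ arbitrarily close to $(\zeta_0,y_0)$ with $|\zeta_1|<1$ and $P(\zeta_1,y_1)\ne0$.

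The condition $Y(\zeta_0)=y_0$ prescribes a value $z_0$ of $\sigma(\zeta_0)$ with $|z_0|<1$. Let
\[
b_\theta(\zeta)=\frac{\zeta-\theta}{1-\theta\zeta},\qquad-1<\theta<1 .
\]
As $\theta$ varies, $b_\theta(\zeta_0)$ covers an open half of the unit circle with endpoints $\pm1$. Hence either a real constant or one of the functions $\pm|z_0|b_\theta$ takes the value $z_0$ at $\zeta_0$. Its supremum on $\Disc$ is $|z_0|<1$. Because $\zeta_0$ is not real, for $(\zeta_1,y_1)$ close enough we can add a small real affine function to it so that $Y(\zeta_1)=y_1$. This $Y$ is admissible and contradicts \eqref{stab}.

\emph{Step 3: counting zeros.} Take for $\sigma$ a constant in $(-1,1)$ such that the graph of $Y$ avoids the common zeros of $P$ and $Q$ with $0<|\zeta|<1$. Only finitely many constants are excluded. By \eqref{Qfacts} and \eqref{stab}, $Q_1(\zeta,Y(\zeta))$ has at most $L$ zeros in $\Disc$, counted with multiplicity. This $Y$ is analytic with positive real part on the closed disc. We deform it linearly into a constant $y$. By \eqref{circle} and the argument principle,
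\begin{equation}\label{count}
Q_1(\cdot,y)\text{ has at most }L\text{ zeros in }\Disc\text{ whenever }\Re y>0 .
\end{equation}

\emph{Step 4: the point $(1,0)$.} Let $\mult Q$ be the multiplicity of $Q$ at $(\zeta,y)=(1,0)$, that is, the lowest total degree in its Taylor expansion there. Let $\nu(Q)$ be the order of vanishing of $Q(\cdot,0)$ at $\zeta=1$. We claim that
\begin{equation}\label{numu}
\nu(Q)-\mult Q\le2L .
\end{equation}
The left hand side is the same for $Q_1$, and it is zero if $Q_1(1,0)\ne0$. Otherwise we apply Puiseux's theorem \cite[Chapter 2]{Wall}, noting that neither $y$ nor $1-\zeta$ divides $Q_1$. The branches of the curve $Q_1=0$ at $(1,0)$, repeated according to multiplicity, have parametrizations
\[
y=z^{k_j},\qquad1-\zeta=c_jz^{l_j}+O(z^{l_j+1}),\qquad c_j\ne0,\quad k_j,l_j\ge1,
\]
and
\[
\nu(Q_1)=\sum_jk_j,\qquad\mult Q_1=\sum_j\min(k_j,l_j).
\]
For small $y$, the zeros of $Q_1(\cdot,y)$ near $1$ are obtained, with multiplicity, by letting $z$ run over the $k_j$-th roots of $y$.

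Let $y\to0$ along a ray in $\Re y>0$ on which none of the numbers $c_jz^{l_j}$ is purely imaginary. With $q_j=\gcd(k_j,l_j)$, the $k_j$ numbers belonging to branch $j$ are $k_j/q_j$ equally spaced points on a circle about the origin, each repeated $q_j$ times. At least
\[
q_j\Big\lfloor\frac{k_j}{2q_j}\Big\rfloor\ge\frac{k_j-q_j}2\ge\frac{k_j-\min(k_j,l_j)}2
\]
of them have positive real part. The corresponding zeros lie in $\Disc$ once $y$ is small. Summing over $j$ and using \eqref{count} gives \eqref{numu}.

\emph{Step 5: accuracy.} Take $\sigma=b_\theta$ in \eqref{adm}. Then
\[
Y(1)=0,\qquad Y'(1)=-\frac s2\Big(d+1+\frac{1+\theta}{1-\theta}\Big).
\]
The graph of $Y$ thus passes through $(1,0)$, with a slope that takes infinitely many values as $\theta$ varies. For all but finitely many slopes, a nonzero polynomial vanishes along the graph to an order equal to its multiplicity. Since $T(\zeta,0)=-\zeta^kQ(\zeta,0)$, the polynomial $T$ is nonzero and $\mult T\le\nu(Q)$. From \eqref{acc} and \eqref{numu} we conclude that
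\[
r\le\mult T-\mult Q\le\nu(Q)-\mult Q\le2L .\qedhere
\]
\end{proof}

\begin{rem}
Theorem \ref{thm:barrier} holds for $\beta$ arbitrarily close to one, so a better preconditioner does not remove the barrier. As in Dahlquist's theorem, the scheme is linear and the test problem is fixed in units of the time step. The estimate \eqref{order} therefore expresses a stiff order. A scheme with horizon zero can still converge with positive order on a particular equation, as in \cite{BDFGL,GR}. We make no claim about the horizon needed by nonlinear coupling algorithms.
\end{rem}

\subsection{The number of calls}

The next bound applies to all deterministic algorithms. Such an algorithm may call the solver at any step, on the initial state or on any state returned earlier, with multipliers that depend arbitrarily on the earlier residuals. It may return any linear combination of the states it has produced. The scalar product of $\Lambda=L^2(0,\pi)$ plays the role of the preconditioner. The proof is given in the appendix.

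\begin{thm}\label{thm:calls}
There are constants $c>0$ and $C_j$, $j\ge0$, with the following property. Let $\kappa\ge2$ and $N\ge2$, and consider a deterministic algorithm that makes at most $c\sqrt\kappa\,N$ calls in total. Then there is an affine solver, satisfying Assumption \ref{ass:passive} and with a symmetric Schur complement $I\le S\le\kappa I$, such that
\begin{enumerate}[\rm(a)]
\item the solution of Problem \ref{pb:mono} with $x_0=0$, extended by zero to $n\le0$, satisfies $\|x_N^*\|=1$ and $\|(D^j\lambda^*)_n\|_S\le C_jN^{-j}$ for all $j$ and $n$;
\item the state returned by the algorithm is at distance at least $c$ from $x_N^*$.
\end{enumerate}
\end{thm}

On the same solvers, Problem \ref{pb:scheme} has error $O(N^{-2L})$ and uses at most $C_L\sqrt\kappa\,N$ calls.

\section{Examples}

\subsection{Domain decomposition with Neumann coupling}

Let a domain $\Omega$ be split into non-overlapping subdomains $\Omega^k$. We consider
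\[
\varrho\,\partial_t^2u-\nabla\cdot(\alpha\nabla u+\nu\nabla\partial_tu)=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\]
with bounded coefficients $\varrho>0$ and $\alpha,\nu\ge0$. A subdomain with $\nu=0$ carries an undamped wave equation, and one with $\alpha=0$ carries a heat equation for the velocity. Wave--wave, heat--wave and heat--heat couplings are thus all included.

We choose independent finite element spaces in the subdomains. As in \cite[Section 5.1]{BB}, we choose a finite dimensional space $\Lambda$ for the interface flux and let $B$ be the weak jump operator. We assume that $B^T$ is injective. With block diagonal mass, damping and stiffness matrices $M$, $C$ and $K$, the semi-discrete problem reads
\begin{equation}\label{semi}
u'=v,\qquad Mv'+Cv+Ku=f+B^T\lambda,\qquad Bv=0 .
\end{equation}
The state is $x=(u,v)$, with $\|x\|^2=\langle Ku,u\rangle+\langle Mv,v\rangle$.

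Let each solver use the trapezoidal rule. Denoting by a bar the mean of the values at the two ends of step $n$, it computes
\[
u_n-u_{n-1}=\tau\bar v,\qquad M\frac{v_n-v_{n-1}}\tau+C\bar v+K\bar u=\bar f+B^T\lambda_n,\qquad g_n=\tau B\bar v .
\]
Subtracting the momentum equations of two such steps, and testing with the difference of the vectors $2\tau\bar v$, gives Assumption \ref{ass:passive}. It holds with equality if $C=0$. We are in the symmetric case, with
\[
S=BA_\tau^{-1}B^T,\qquad A_\tau=\frac2{\tau^2}M+\frac1\tau C+\frac12K .
\]
This is a Schur complement with trivial local kernels, of the type preconditioned in \cite[Section 4]{BB}. We have the following proposition.

\begin{prop}
Let $(x,\lambda)$ solve \eqref{semi} on $I=[-3\tau,T+\tau]$, and let $\lambda_n^*$ be the mean of $\lambda((n-1)\tau)$ and $\lambda(n\tau)$. Take $L=1$, $\gamma=\gamma_0$ and $x_0=x(0)$. Then Problem \ref{pb:scheme} uses $O(\sqrt\kappa)$ calls per step, and for $n\tau\le T$
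\[
\|x_n-x(n\tau)\|\le c_1\tau^2\int_I\big(\|x'''\|+\|\lambda'''\|_S\big)\,dt+c_1\max_{-2\le j\le0}\|\lambda_j-\lambda_j^*\|_S ,
\]
where $c_1$ is an absolute constant.
\end{prop}

\begin{proof}
Let $x_n^*=x(n\tau)$, and let $\rho_n=x_n^*-x_{n-1}^*-\tau\overline{x'}$ be the quadrature error. Then $\|\rho_n\|$ is at most $\tau^2$ times the integral of $\|x'''\|$ over step $n$. Average \eqref{semi} over the two ends of the step. This shows that, with the multiplier $\lambda_n^*$, the solver maps $x_{n-1}^*+\rho_n/2$ to $x_n^*-\rho_n/2$ with residual zero. Lemma \ref{lem:lip} then gives $\eta_n\le2\|\rho_n\|$. Moreover $\sum_n\|(D^3\lambda^*)_n\|_S\le\tau^2\int_I\|\lambda'''\|_S\,dt$. We conclude by Theorem \ref{thm:main} with $\beta=1$.
\end{proof}

The constant $c_1$ is independent of the meshes, of the coefficients, of the number of subdomains and of $T$.

\begin{rem}
Suppose that a monotone damping term $\mathcal N(\bar v)$ is added in the subdomains, and that $z\mapsto\mathcal N(z/\tau)$ has Lipschitz constant $\ell$ from the $A_\tau$ norm to its dual. Assumption \ref{ass:passive} is unaffected. The operator acting on $\tau\bar v$ has monotonicity constant $1$ and Lipschitz constant $1+\ell$. In the norm $\|\cdot\|_S$, the map $G_n(x,\cdot)$ then has monotonicity constant $(1+\ell)^{-2}$ and Lipschitz constant $1$. After scaling, Assumption \ref{ass:wp} holds with $\beta=(1+\ell)^2$.
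\end{rem}

\subsection{Higher order solvers}

Let the solvers for \eqref{semi} use the $q$-stage Gauss method, with matrix $\mathsf A$ and weights $b_i>0$. The multiplier of a step is the vector of stage fluxes in $\Lambda^q$. The residual is $(\tau b_iBV_i)_i$, where the $V_i$ are the stage velocities. The method is algebraically stable and the eigenvalues of $\mathsf A$ have positive real part \cite[Sections IV.12 and IV.14]{HW}. The first property gives Assumption \ref{ass:passive}.

For a zero initial state the stage equations are
\begin{equation}\label{stages}
\big(\mathsf A^{-1}\otimes\tau^{-2}M+I\otimes\tau^{-1}C+\mathsf A\otimes K\big)\,\tau V=f+B^T\lambda .
\end{equation}
Putting $\mathsf A$ in triangular form makes this operator block triangular. Its blocks are bounded in the $A_\tau$ norm. The diagonal blocks are $z^{-1}\tau^{-2}M+\tau^{-1}C+zK$ with $\Re z>0$, so they are coercive in that norm. The map $\lambda\mapsto\tau BV$ is then block triangular as well, with blocks bounded in the $S$ norm and coercive diagonal blocks. After scaling, Assumption \ref{ass:wp} holds with $\beta$ depending only on $q$. If the norm of the preconditioner is used instead, $\beta$ is multiplied by at most $\kappa$.

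Suppose that the system starts from rest and that $f\in C^{2L+1}(\Real;L^2(\Omega))$ vanishes for $t\le0$. By \eqref{stages}, the quantity $\|F_n(0,0)\|+\|G_n(0,0)\|$ is bounded by a constant times $\tau\max\|\varrho^{-1/2}f\|_{L^2(\Omega)}$, the maximum being taken over the step. The inequalities \eqref{ea} and \eqref{energy}, with $g=0$ and zero comparison sequences, bound the monolithic multiplier by the sum of these quantities. By linearity and time invariance, $D^p\lambda^*$ is the monolithic multiplier for the load $D^pf$. Hence $D^p\lambda^*=O(\tau^p)$ on bounded time intervals. With $L=q$, Corollary \ref{cor:main} shows that the partitioned and monolithic solutions differ by $O(\tau^{2q})$, uniformly in the meshes. This is the full classical order of the Gauss method.

\subsection{Domain decomposition with Robin coupling}

Finally, let the solvers exchange Robin data, with any internal integrators and substeps. Denote by $\lambda$ and $y$ the incoming and outgoing data over one coupling step, both in a Hilbert space with norm $|\cdot|$. The coupling condition is $\lambda=\Pi y$, where $\Pi$ is a linear isometry. With $\delta$ denoting the difference between two runs, passivity in these variables reads
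\[
\|\delta x_n\|^2\le\|\delta x_{n-1}\|^2+|\delta\lambda|^2-|\delta y|^2 .
\]
We take $g=\lambda-\Pi y$ as the residual. Then
\[
|\delta\lambda|^2-|\delta y|^2=2\langle\delta g,\delta\lambda\rangle-|\delta g|^2,
\]
so Assumption \ref{ass:passive} holds. If the Robin--Robin iteration for a single step contracts by a factor $\theta<1$, then after scaling Assumption \ref{ass:wp} holds with $\beta=(1+\theta)/(1-\theta)$, and that iteration can serve as the incomplete solve. Theorem \ref{thm:main} therefore turns any uniformly contractive Robin--Robin iteration between passive codes into an unconditionally stable partitioned scheme of any prescribed coupling order, with a fixed number of sweeps per step.

\appendix

\section{Proof of Theorem \ref{thm:calls}}

In this appendix the hidden constants are absolute, or depend only on the order $j$ of a difference.

We start by constructing a solver. Let $\omega(\xi)=\sqrt{\kappa-1}\,\sin(\xi/2)$ on $(0,\pi)$. Fix a smooth function $\phi\ge0$ that is supported in $(0,1)$ and equals $1$ on $[1/4,3/4]$, and set $\phi_n=\phi(n/N)$. The two subproblems have states $a,b\in L^2(0,\pi)$, and
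\begin{align*}
F_n((a,b),\lambda)&=(\sqrt2\,\lambda-a,\ b+\sqrt2\,\omega\lambda),\\
G_n((a,b),\lambda)&=(1+\omega^2)\lambda-\sqrt2\,(a-\omega b)-\phi_n .
\end{align*}
Expanding the squares shows that Assumption \ref{ass:passive} holds with equality. The Schur complement is multiplication by $1+\omega^2\in[1,\kappa]$.

We identify the state with $z=a+ib$. Eliminating $\lambda$ from Problem \ref{pb:mono} gives
\[
z_n^*=\frac{\sqrt2}{1-i\omega}\sum_{l\le n}\Theta^{n-l}\phi_l,\qquad\Theta=\frac{1+i\omega}{1-i\omega}=e^{2i\arctan\omega}.
\]
The same formula relates $D^jz^*$ to $D^j\phi$. We estimate the sum directly, and also by Abel summation using $|1-\Theta|\,|1-i\omega|=2\omega$. This gives
\[
|(D^jz^*)_n|\lesssim N^{-j}\min(N,1/\omega).
\]
The equation $G_n=0$ implies
\[
(1+\omega^2)|(D^j\lambda^*)_n|^2\le\frac{2|(D^j\phi)_n|^2}{1+\omega^2}+4|(D^jz^*)_{n-1}|^2 .
\]
Since $\omega\gtrsim\sqrt\kappa\,\xi$, integration in $\xi$ yields
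\[
\|(D^jz^*)_n\|^2+\|(D^j\lambda^*)_n\|_S^2\lesssim N^{-2j}\,N/\sqrt\kappa .
\]
On the interval $I_0=(0,1/(\sqrt\kappa N))$ we have $0\le N\arg\Theta\le1$. Hence $|z_N^*|\gtrsim N$ there, and $\|z_N^*\|^2_{L^2(I_0)}\gtrsim N/\sqrt\kappa$. We rescale $\phi$ so that $\|z_N^*\|=1$. Then (a) holds, and
\begin{equation}\label{conc}
\|z_N^*\|_{L^2(I_0)}\ge c_0
\end{equation}
with an absolute constant $c_0>0$.

We now hide this solver from the algorithm. For an orthogonal map $\mathcal U$ of $\Lambda$, the solver
\[
(x,\lambda)\mapsto\big(F_n(x,\mathcal U\lambda),\ \mathcal U^{-1}G_n(x,\mathcal U\lambda)\big)
\]
has the same monolithic states, and it satisfies the same hypotheses and (a). We construct $\mathcal U$ while the algorithm runs. Let $\mathbb P_l$ be the space of cosine polynomials of degree at most $l$, with $\mathbb P_{-1}=\{0\}$.

Suppose that after $l$ calls $\mathcal U$ has been defined as an isometry from a subspace $\Lambda_l$ onto $\mathbb P_{2l-1}$. Suppose also that $\Lambda_l$ contains all multipliers and residuals exchanged so far, and that all states produced lie in $\mathbb P_{2l}\times\omega\mathbb P_{2l}$. Given the next multiplier $\lambda$, choose orthonormal vectors $e,e'\perp\Lambda_l$ with $\lambda\in\Lambda_l+\Real e$. Let $\mathcal U$ map them to the normalized functions $\cos(2l\xi)$ and $\cos((2l+1)\xi)$, and add them to $\Lambda_l$ to form $\Lambda_{l+1}$. The new state lies in $\mathbb P_{2l}\times\omega\mathbb P_{2l}$. Since $\omega^2\in\mathbb P_1$, we have $G_n(x,\mathcal U\lambda)\in\mathbb P_{2l+1}$. The answer to the call is therefore determined, and the induction continues. After the last call we extend $\mathcal U$ to an orthogonal map of $\Lambda$.

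Let $N_c\le c\sqrt\kappa\,N$ be the number of calls. We may assume that $N_c\ge1$, since otherwise the returned state is zero. The returned state $z=a+ib$ has $a\in\mathbb P_{2N_c}$, and $b$ lies in the span of the functions $\sin((l+\frac12)\xi)$, $0\le l\le2N_c$. Each of these two spaces has an orthonormal basis of $2N_c+1$ functions bounded by $\sqrt{2/\pi}$. By the Cauchy--Schwarz inequality,
\[
\|z\|^2_{L^2(I_0)}\le\frac2\pi\,\frac{2N_c+1}{\sqrt\kappa\,N}\,\|z\|^2\le2c\,\|z\|^2 .
\]
If $\|z-z_N^*\|<c\le1$, then $\|z\|\le2$, and \eqref{conc} gives $c_0\le c+2\sqrt{2c}$. This is false for a small absolute constant $c$, which proves (b). \qed

\end{document}
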